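\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A face count disproves the Albertson--Berman conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Makarov constructed a planar graph on $39$ vertices whose largest induced forest has $19$ vertices. We give a short proof of his theorem by counting the faces that an induced forest meets. One equation replaces the case analyses and computer checks of the earlier proofs. The same count verifies by hand the counterexamples on $29$ and $52$ vertices of Cames van Batenburg, Goedgebeur and Jooken.
\end{abstract}

\section{Introduction}

All graphs are simple. Let $a(G)$ be the largest number of vertices in an induced forest of $G$. We identify an induced forest with its vertex set. In 1979 Albertson and Berman \cite{AB} conjectured that $a(G)\ge n/2$ for every planar graph on $n$ vertices. The best known lower bound, $2n/5$, follows from Borodin's acyclic $5$-colour theorem \cite{Bor}. In August 2026 Jung \cite{Jung} and Makarov \cite{Mak} independently disproved the conjecture. We reprove Makarov's main theorem for his graph $G_{39}$, which is defined in Section~\ref{sec:main}.

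\begin{theorem}[Makarov]\label{thm:main}
The planar graph $G_{39}$ has $39$ vertices and $a(G_{39})=19$. In particular, the Albertson--Berman conjecture is false.
\end{theorem}

\paragraph{Previous proofs.}
The three disproofs known to us use the same $14$-vertex graph $H$. The difficulty lies in bounding its induced forests (Lemma~\ref{lem:H} below).
\begin{itemize}
\item Makarov \cite{Mak} uses eight lemmas on nested graphs with $8$, $12$ and $14$ vertices. One of them sorts forests into eight types, and two later proofs run through these types.
\item Jung \cite{Jung}, whose counterexample has $n=31$ and $a=15$, gives the shortest earlier written proof we know. He observes that $H$ is a modified icosahedron. He proves three lower bounds on the number of edges spanned by sets of five or six vertices of the icosahedron, each by its own case analysis (his Lemma~2.1). He then applies them to a forest and its complement (his Lemma~2.2).
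\item Cames van Batenburg, Goedgebeur and Jooken \cite{CGJ} introduce a second graph $R$, on $17$ vertices. They obtain a counterexample with $n=29$ and $a=14$, and show by exhaustive computation that none is smaller. They also obtain the smallest known ratio, $a/n=25/52$. They verify the required properties of $H$ and $R$ by computer, remarking that a short case analysis is also possible.
\end{itemize}

\paragraph{What is new.}
We read the bound for $H$ off a single equation, \eqref{eq:H} below. The argument uses only the degrees of $H$ and the neighbourhood of one edge. It needs no classification of forests and no facts about subsets of the icosahedron. Section~\ref{sec:main} is the entire proof of Theorem~\ref{thm:main}. Section~\ref{sec:R}, which is not needed for that theorem, applies the same count to $R$.

The graphs and the easy gluing steps are those of \cite{Mak,Jung,CGJ}. The count in Lemma~\ref{lem:count} is a dual form of the one behind Grinberg's condition for Hamiltonian cycles \cite{Gri}. Our contribution is to show that this count does the work of the case analyses.

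\section{The proof}\label{sec:main}

In a plane triangulation every face, including the outer one, is a triangle. We write $d(v)$ for the degree of $v$.

\begin{lemma}\label{lem:count}
Let $F$ be an induced forest with $\kappa$ components in a plane triangulation with $f$ faces. If exactly $m$ faces have no vertex in $F$, then
\[
\sum_{v\in F}\bigl(d(v)-2\bigr)+2\kappa+m=f .
\]
\end{lemma}

\begin{proof}
The sum $\sum_{v\in F}d(v)$ counts each face once for each of its vertices in $F$. No face is counted three times, as $F$ has no triangle. The faces counted twice are those containing an edge of the forest, and there are two for each of its $|F|-\kappa$ edges. Hence $f-m=\sum_{v\in F}d(v)-2(|F|-\kappa)$.
\end{proof}

\paragraph{The graph $H$.}
The icosahedron has $12$ vertices, all of degree $5$, and $20$ triangular faces. Delete an edge $v_2v_4$. This creates a face $v_1v_2v_3v_4$, whose boundary we call the \emph{square}. In this face place two adjacent vertices $w_1,w_2$, the \emph{terminals}. Join $w_1$ to $v_2,v_3,v_4$, and join $w_2$ to $v_4,v_1,v_2$.

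The result is a triangulation $H$ with $24$ faces (Figure~\ref{fig:H}). The terminals have degree $4$, the vertices of the square have degree $6$, and the other eight vertices have degree $5$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=.085cm,y=.11cm,
  every node/.style={circle,draw,fill=white,inner sep=.5pt,font=\scriptsize}]
\foreach \A/\B/\X/\Y in {c/1/30/27,c/2/30/19,u/1/36/33,u/2/40/23,u/3/36/13,
  u/4/24/13,u/5/20/23,u/6/24/33,v/1/53/23,v/2/30/0,v/3/7/23,v/4/30/46,
  w/1/-45/54,w/2/105/54}
  \node (\A\B) at (\X,\Y) {$\A_{\B}$};
\foreach \A/\B in {c1/c2,w1/w2,u1/u2,u2/u3,u3/u4,u4/u5,u5/u6,u6/u1,
  v1/v2,v2/v3,v3/v4,v4/v1,c1/u5,c1/u6,c1/u1,c1/u2,c2/u2,c2/u3,c2/u4,c2/u5,
  v1/u1,v1/u2,v1/u3,v2/u3,v2/u4,v3/u4,v3/u5,v3/u6,v4/u6,v4/u1,
  w1/v2,w1/v3,w1/v4,w2/v4,w2/v1,w2/v2}
  \draw (\A)--(\B);
\end{tikzpicture}
\caption{The graph $H$, which is $G_{14}$ of \cite{Mak}, with the same labels. The edge $c_1c_2$ lies inside the hexagon $u_1\dots u_6$. The neighbours on the hexagon are
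$c_1\colon u_5,u_6,u_1,u_2$;\ \ $c_2\colon u_2,u_3,u_4,u_5$;\ \ $v_1\colon u_1,u_2,u_3$;\ \ $v_2\colon u_3,u_4$;\ \ $v_3\colon u_4,u_5,u_6$;\ \ $v_4\colon u_6,u_1$.}
\label{fig:H}
\end{figure}

\begin{lemma}\label{lem:H}
An induced forest $F$ of $H$ has at most $6$ non-terminal vertices, and at most $5$ if it contains both terminals.
\end{lemma}

\begin{proof}
Let $F$ have $t$ terminals and $k$ other vertices, $r$ of which lie on the square. We may assume $k\ge1$, so $\kappa\ge1$. Lemma~\ref{lem:count} reads
\begin{equation}\label{eq:H}
3k+2t+r+m+2\kappa=24 .
\end{equation}
If $t=0$, each of the faces $w_1w_2v_2$ and $w_1w_2v_4$ contributes $1$ to $r$ or to $m$. So $2t+r+m\ge2$ for every $t$, and \eqref{eq:H} gives $3k\le20$.

The square separates the terminals from the remaining vertices. So if $t=2$, then $r\ge1$ or $\kappa\ge2$. Thus $r+2\kappa\ge3$, and \eqref{eq:H} gives $3k\le17$.
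\end{proof}

To \emph{glue} $H$ onto an edge of a planar graph, take a new copy of $H$ and identify $w_1w_2$ with that edge. This preserves planarity: draw the copy with $w_1w_2$ on its outer face and place it in a thin region beside the edge. The graph $G_{39}$ is a triangle with $H$ glued onto each of its edges. It is planar and has $3+3\cdot12=39$ vertices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let an induced forest $F$ contain $s$ vertices of the triangle. Exactly $\binom s2$ copies of $H$ have both terminals in $F$, so Lemma~\ref{lem:H} gives
\[
|F|\le 3\cdot6+s-\binom s2\le19 .
\]
For equality, use Makarov's forest: take one vertex of the triangle and, in every copy of $H$, the two paths $u_2u_3v_2$ and $v_4u_6u_5$. In each copy the chosen vertices induce these two paths, possibly joined into one path by a terminal. A cycle not contained in one copy would need two vertices of the triangle. So these $19$ vertices induce a forest.
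\end{proof}

Disjoint copies of $G_{39}$ give infinitely many planar graphs with ratio $19/39$. With $K_4$ in place of the triangle, the same proof gives $n=76$ and $a=6\cdot6+1=37$. This value is stated without proof in \cite{Mak} and derived in \cite{Jung}.

\section{The counterexamples on 29 and 52 vertices}\label{sec:R}

The graph $R$ of \cite{CGJ} can be built as follows. Delete a vertex of the icosahedron, creating a pentagonal face $p_1p_2p_3p_4p_5$. In this face place a new square $v_1v_2v_3v_4$, with terminals $w_1,w_2$ inside it, joined to each other and to the square as in $H$. Join the square to the pentagon by
\[
v_1\colon p_4,p_5,p_1;\qquad v_2\colon p_1,p_2;\qquad v_3\colon p_2,p_3;\qquad v_4\colon p_3,p_4 .
\]
Then $R$ is a triangulation with $17$ vertices and $30$ faces. The terminals have degree $4$. The vertices of degree $6$ are $v_1$ and the six vertices of the disjoint faces $A=v_2p_1p_2$ and $B=v_4p_3p_4$. All other vertices have degree $5$.

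\begin{lemma}\label{lem:R}
An induced forest of $R$ that omits a terminal has at most $8$ vertices. Consequently $a(R)\le9$.
\end{lemma}

\begin{proof}
Suppose an induced forest $F$ has $9$ vertices, of which $t\le1$ are terminals and $h$ have degree $6$. Lemma~\ref{lem:count} gives $27-t+h+m+2\kappa=30$, so
\[
h+m+2\kappa\le4 .
\]
Each of $A$ and $B$ contributes at least $1$ to $h+m$, so there is no slack. Hence $F$ is connected, has at most one vertex on each of $A$ and $B$, omits $v_1$, and meets every face other than $A$ and $B$.

Since $F$ meets the face $v_1v_2p_1$, it contains $v_2$ or $p_1$, and so omits $p_2$. Likewise the face $v_1v_4p_4$ shows that it omits $p_3$. Thus $F$ contains the third vertex of each of the two faces at the edge $p_2p_3$. One is $v_3$, and the other lies on the opposite side of the pentagon. Being connected, $F$ contains an edge from the square to the pentagon. The only such edges avoiding $v_1,p_2,p_3$ are $v_2p_1$ and $v_4p_4$. The first has both ends on $A$ and the second has both ends on $B$, a contradiction.
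\end{proof}

\begin{theorem}[Cames van Batenburg, Goedgebeur and Jooken]
There are planar graphs $G_{29}$ and $G_{52}$, on $29$ and $52$ vertices, with $a(G_{29})\le14$ and $a(G_{52})\le25$.
\end{theorem}

\begin{proof}
For $G_{29}$, glue $H$ onto the edge $w_1w_2$ of $R$. By Lemmas~\ref{lem:H} and~\ref{lem:R}, an induced forest has at most $5+9$ vertices if it contains both terminals, and at most $6+8$ otherwise.

For $G_{52}$, take a plane $K_4$ on $z,y_1,y_2,y_3$, with indices modulo $3$. In each face $zy_iy_{i+1}$ add a vertex $x_i$ joined to its three corners. Glue a copy of $R$ onto each edge $x_iy_i$ along its terminals. An induced forest contains at most one of the four sets $\{z\}$, $\{x_1,y_1\}$, $\{x_2,y_2\}$, $\{x_3,y_3\}$, because the union of any two contains a triangle. By Lemma~\ref{lem:R} it has at most $3\cdot8+1=25$ vertices.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AB}
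M.~O. Albertson and D.~M. Berman, A conjecture on planar graphs, in \emph{Graph Theory and Related Topics} (J.~A. Bondy and U.~S.~R. Murty, eds.), Academic Press, 1979, p.~357.

\bibitem{Bor}
O.~V. Borodin, On acyclic colorings of planar graphs, \emph{Discrete Math.} 25 (1979), 211--236.

\bibitem{CGJ}
W.~Cames van Batenburg, J.~Goedgebeur and J.~Jooken, Counterexamples to the Albertson--Berman conjecture: minimum order, connectivity and an improved ratio bound, arXiv:2608.23260 (2026).

\bibitem{Gri}
E.~Ja. Grinberg, Plane homogeneous graphs of degree three without Hamiltonian circuits (in Russian), \emph{Latvian Math. Yearbook} 4 (1968), 51--58.

\bibitem{Jung}
H.~Jung, A $15/31$ counterexample family to the Albertson--Berman conjecture, arXiv:2608.17350 (2026).

\bibitem{Mak}
M.~Makarov, A counterexample to the Albertson--Berman conjecture about induced forests in planar graphs, arXiv:2608.13964 (2026).

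\end{thebibliography}
\end{document}
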